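\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\AJ}{\operatorname{AJ}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Hpar}{H^1_{\mathrm{par}}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}
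\title[]{Mock modular forms, $p$-adic modular forms, and Heegner cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F33, 11F37, 11G18, 14C25}
\keywords{mock modular forms, $p$-adic modular forms, Heegner cycles, Abel--Jacobi maps}

\begin{abstract}
We consider mock modular forms of any negative half-integral weight whose shadow corresponds to a newform $G$. Each root of the Hecke polynomial of $G$ at $p$ determines a unique correction which yields a $p$-adic modular form. This includes the root of critical slope, unless the Galois representation of $G$ splits at $p$. The corrected coefficients are crystalline periods of Heegner cycles, and the difference of the two corrections is the generating series of their $p$-adic Abel--Jacobi images.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Through the work of Zwegers \cite{Zw} and of Bruinier and Funke \cite{BF}, Ramanujan's mock theta functions are now understood as holomorphic parts of harmonic weak Maass forms. Such holomorphic parts are called \emph{mock modular forms}. Their coefficients are expected to be transcendental in general, and in half-integral weight they carry deep arithmetic information. Bruinier and Ono \cite{BO} showed that in weight $1/2$ the algebraicity of a coefficient detects the vanishing of a central derivative of an $L$-function, and Bruinier \cite{Br} expressed these coefficients as periods attached to Heegner divisors. Alfes, Bruinier, and Schwagenscheidt \cite{ABS} extended this period formula to negative half-integral weights, where Heegner cycles take the place of Heegner divisors.

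A $p$-adic theory was begun by Guerzhoy, Kent, and Ono \cite{GKO} and by Bringmann, Guerzhoy, and Kane \cite{BGK}. The latter proved that a mock modular form of \emph{integral} weight gives a $p$-adic modular form once a suitable multiple of the Eichler integral of its shadow is subtracted and an Euler factor is applied. Candelori and Castella \cite{CC} interpreted the constants which arise through crystalline Frobenius, and Tajima \cite{Ta} has studied their non-vanishing. In half-integral weight there are results on $p$-adic limits of weakly holomorphic forms of positive weight \cite{BGK2}, and Griffin \cite{Gr} has constructed $p$-adic harmonic forms of weights $0$ and $1/2$.

In this paper we treat all negative half-integral weights and all levels. A single constant no longer suffices, since one is needed for every fundamental discriminant. We determine these constants and show that they compute $p$-adic Abel--Jacobi images of Heegner cycles. The outcome is a $p$-adic counterpart of the period formula of \cite{ABS}.

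We now describe the results. Let $k\geq2$ and $N\geq1$, let $G=\sum a_nq^n\in S_{2k}(\Gamma_0(N))$ be a normalized newform, and let $p\nmid 6N$ be prime. We fix an isomorphism $\C\cong\C_p$ and normalize $\ord_p(p)=1$. For a sign $\varepsilon$, we consider formal series
\begin{equation}\label{series}
f=\sum_{r\in\Z/2N\Z}\ \sum_{\substack{D\equiv r^2\ (4N)\\ \varepsilon D\gg-\infty}}c_f(D,r)\,q^{\varepsilon D/4N}\mathfrak e_r .
\end{equation}
For primes $\ell\nmid2N$, the operators $U_\ell$, $\chi_\ell$, and $V_\ell$ replace $c_f(D,r)$ by
$$
c_f(\ell^2D,\ell r),\qquad \leg{D}{\ell}c_f(D,r),\qquad c_f(D/\ell^2,r/\ell),
$$
respectively. Then
$$
\TT_\ell:=\ell^{2k-1}U_\ell+\ell^{k-1}\chi_\ell+V_\ell
$$
is $\ell^{2k-1}$ times the Hecke operator of weight $3/2-k$. We omit the subscript from $U_p$, $\chi_p$, and $V_p$.

Throughout, $M$ is a harmonic weak Maass form of weight $3/2-k$ which is \emph{good for} $G$ (see Section \ref{basic}). Its holomorphic part $M^+$ has the shape \eqref{series}, and
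\begin{equation}\label{Rell}
R_\ell:=(\TT_\ell-a_\ell)M
\end{equation}
is weakly holomorphic with algebraic coefficients.

An \emph{Eichler series} of $G$ is a series $\EE$, supported on $\varepsilon D>0$, with $\TT_\ell\EE=a_\ell\EE$ for all $\ell\nmid2N$. The name is explained by \eqref{eichler} below: on the square class of each fundamental discriminant, such a series is the half-integral weight form of a multiple of the Eichler integral of $G$.

Write
$$
x^2-a_px+p^{2k-1}=(x-\beta)(x-\beta').
$$
If $\gamma$ is one of the two roots, we denote the other by $\gamma^*$ and put
$$
S_\gamma:=1-\gamma^{-1}\left(p^{k-1}\chi+V\right).
$$
We call $\gamma$ \emph{critical} if $\ord_p(\gamma)=2k-1$. We call it \emph{admissible} unless it is critical and the $p$-adic Galois representation $\rho_G$ splits on the decomposition group at $p$. Thus at least one root is always admissible. A well-known conjecture of Coleman and Greenberg (see \cite{GV}) predicts that both are, whenever $G$ does not have CM.

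\begin{theorem}\label{correctthm}
Let $\gamma$ be admissible. There is exactly one Eichler series $\EE_\gamma$ of $G$ for which
$$
S_\gamma\left(M^+-\EE_\gamma\right)
$$
is a $p$-adic modular form of weight $3/2-k$. The series
$$
M_\gamma:=M^+-\EE_\gamma=\sum c_\gamma(D,r)\,q^{\varepsilon D/4N}\mathfrak e_r
$$
depends on the isomorphism $\C\cong\C_p$ only through its restriction to $\overline{\Q}$. If $\gamma$ is not critical and $p^2\nmid D$, then
\begin{equation}\label{explicit}
c_\gamma(D,r)=\frac{1}{\leg{D}{p}p^{k-1}-\gamma}\sum_{j\geq0}(\gamma^*)^j\,c_{R_p}\!\left(p^{2j}D,p^jr\right).
\end{equation}
\end{theorem}

To identify the coefficients, let $\Delta$ be a fundamental discriminant with $\varepsilon\Delta>0$ and $\Delta\equiv\varrho^2\pmod{4N}$. Attached to $M$ and $(\Delta,\varrho)$ is a meromorphic modular form $\Phi_{\Delta,\varrho}$ of weight $2k$, with first coefficient $c_{M^+}(\Delta,\varrho)$. Its residue is a twisted Heegner cycle $Z_{\Delta,\varrho}(M)$ on a Kuga--Sato variety.

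Let $\DD_G$ be the two-dimensional $G$-part of de Rham cohomology over $\C_p$. It carries a Frobenius $\phi$, an alternating pairing $\langle\,,\rangle$, and the class $\omega$ of $G$. Frobenius projects $\Phi_{\Delta,\varrho}$ to a class $\pi_G(\Phi_{\Delta,\varrho})\in\DD_G$. We write $\AJ_p$ for the $p$-adic Abel--Jacobi map. All of these objects are recalled in Section \ref{basic}.

\begin{theorem}\label{cyclethm}
With this notation, the following are true.
\begin{enumerate}
\item If $\gamma$ is admissible, then $c_\gamma(\Delta,\varrho)$ is the unique $c\in\C_p$ for which
$$
\pi_G(\Phi_{\Delta,\varrho})+\bigl(c-c_{M^+}(\Delta,\varrho)\bigr)\omega
$$
lies in the kernel of $\phi-\gamma$.
\item If $\beta\neq\beta'$ and both are admissible, then $\langle\omega,\phi\omega\rangle\neq0$ and
\begin{equation}\label{main}
\AJ_p\bigl(Z_{\Delta,\varrho}(M)\bigr)(G)=\frac{\langle\omega,\phi\omega\rangle}{\beta'-\beta}\,\bigl(c_\beta(\Delta,\varrho)-c_{\beta'}(\Delta,\varrho)\bigr).
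\end{equation}
\end{enumerate}
\end{theorem}

The factor in \eqref{main} does not depend on $\Delta$. We therefore obtain a modularity theorem for Abel--Jacobi images.

\begin{corollary}\label{seriescor}
Suppose that $\beta\neq\beta'$ and that both are admissible. There is a $p$-adic modular form $\mathcal A$ of weight $3/2-k$, with $\TT_\ell\mathcal A=a_\ell\mathcal A$ for $\ell\nmid2Np$, such that
$$
c_{\mathcal A}(\Delta,\varrho)=\AJ_p\bigl(Z_{\Delta,\varrho}(M)\bigr)(G)
$$
for all $(\Delta,\varrho)$ as above with $p\nmid\Delta$.
\end{corollary}

\begin{remarks}
\noindent
\begin{enumerate}
\item The formula of Bertolini, Darmon, and Prasanna \cite{BDP} for $p$-adic Abel--Jacobi images requires $p$ to split in the CM field. Theorem \ref{cyclethm} has no such hypothesis.
\item Suppose that $\ord_p(a_p)>0$ and $\beta\neq\beta'$. Then \eqref{explicit} and \eqref{main} give the Abel--Jacobi images for all $\Delta$ at once, in terms of the single weakly holomorphic form $R_p$. If the two series \eqref{explicit} differ, which a finite calculation can certify, then $Z_{\Delta,\varrho}(M)$ is not rationally equivalent to zero. This applies, for example, to Ramanujan's weight $12$ form with $p=5$, $7$, and $2411$.
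\item The second correction in \cite[Theorem 1.1 (2)]{BGK} was not constructed at the critical slope. That case cannot be left out here, because every ordinary prime has a critical root and \eqref{main} uses both roots.
\item We do not prove that any coefficient of $M^+$ or of $M_\gamma$ is transcendental. In particular, the transcendence conjecture discussed in \cite{BGK,GKO} is not settled here. Nor do we treat $k=1$, primes $p\mid6N$, or roots which are not admissible.
\end{enumerate}
\end{remarks}

Section \ref{basic} collects the facts that we need. In Section \ref{construct} we construct the correction, adapting the iteration of $U$ from \cite{BGK} and using Hida theory to reach the critical slope. In Section \ref{cycles} we prove Theorem \ref{cyclethm} by comparing $q$-expansions with rigid cohomology, in the spirit of \cite{CC}.

\section{Basic facts on harmonic weak Maass forms and Heegner cycles}\label{basic}

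\subsection*{Harmonic weak Maass forms}
Let $\rho$ be the Weil representation on $\C[\Z/2N\Z]$ attached to $r\mapsto\varepsilon r^2/4N$. We refer to \cite{BF,BO} for the space $H_{3/2-k,\rho}$ of harmonic weak Maass forms. The operator $\xi$ maps it onto the cusp forms of weight $k+1/2$ for $\overline\rho$, and its kernel consists of the weakly holomorphic forms. We say that $M\in H_{3/2-k,\rho}$ is \emph{good for} $G$ if it satisfies the following conditions:
\begin{itemize}
\item[(i)] The form $\xi(M)$ is non-zero and has Hecke eigenvalue $a_\ell$ for every $\ell\nmid2N$.
\item[(ii)] The coefficients $c_{M^+}(D,r)$ with $\varepsilon D<0$ are algebraic.
\item[(iii)] The constant terms $c_{M^+}(0,r)$ vanish.
\end{itemize}
Forms satisfying (i) and (ii) exist for a suitable $\varepsilon$, by \cite{Sk,SZ} and the argument of \cite[Lemma 7.3]{BO}. Condition (iii) can then be arranged by applying $\TT_\ell-\ell^{2k-1}-1$ for a prime $\ell\equiv1\pmod{2N}$.

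The operator $\xi$ intertwines $\TT_\ell$ with the usual Hecke operator \cite[Section 7]{BO}. Hence the form $R_\ell$ in \eqref{Rell} is weakly holomorphic, and its constant terms vanish. A form of negative weight is determined by its principal part, and the space of weakly holomorphic forms has a basis with integral coefficients \cite{Mc}. It follows that $R_\ell$ has algebraic coefficients with bounded denominators.

\subsection*{$p$-adic modular forms}
For a series $f$, let $\|f\|$ be the supremum of the $p$-adic absolute values of its coefficients. Put $L:=16N^2$. Let $\mathcal W$ be the $\C_p$-span of the scalar weakly holomorphic forms of weight $3/2-k$ on the groups $\Gamma_1(L)\cap\Gamma_0(p^s)$, $s\geq0$, which have algebraic coefficients and vanishing constant terms at all cusps.

As in \cite{BGK}, we define $p$-adic modular forms by approximation. A series \eqref{series} is a \emph{$p$-adic modular form of weight $3/2-k$} if each component $\sum_Dc_f(D,r)q^{\varepsilon D}$ is a limit, with respect to $\|\cdot\|$, of elements of $\mathcal W$ whose poles at $\infty$ have bounded order. Such series are bounded. They include the weakly holomorphic forms for $\rho$ without constant terms, and they are preserved by $U$, $\chi$, and $V$.

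On scalar series of integral weight, $U$ and $V$ have their usual meaning, and $\theta:=q\frac{d}{dq}$. We write $T_\ell$ for the Hecke operator of weight $2k$ and $\TT_\ell$ for $\ell^{2k-1}$ times that of weight $2-2k$, so that $T_\ell\theta^{2k-1}=\theta^{2k-1}\TT_\ell$.

For $L'\geq5$ prime to $p$, let $\VV(L')$ be Katz's space of $p$-adic modular forms of weight $2-2k$ and tame level $\Gamma_1(L')$. By Hida's theory \cite{Hi}, the projector $e:=\lim U^{n!}$ has finite-dimensional image in $\VV(L')$, and $U^n(1-e)v\to0$ for each $v\in\VV(L')$.

\subsection*{The Shimura lift}
For $(\Delta,\varrho)$ as in the introduction and $f$ as in \eqref{series}, define
$$
\sh(f):=\sum_{n\geq1}\ \sum_{d\mid n}\leg{\Delta}{d}d^{-k}\,c_f\!\left(\frac{\Delta n^2}{d^2},\frac{\varrho n}{d}\right)q^n,\qquad \Sh(f):=\theta^{2k-1}\sh(f).
$$
Comparing coefficients shows that $\sh$ commutes with $\TT_\ell$ for $\ell\nmid2N$. Let $f^\flat$ denote the part of a scalar series $f$ supported on exponents coprime to $2N$. For every Eichler series $\EE$ we then have
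\begin{equation}\label{eichler}
\sh(\EE)^\flat=c_\EE(\Delta,\varrho)\sum_{(n,2N)=1}n^{1-2k}a_nq^n .
\end{equation}

We also need the variant
$$
\sh^*:=\left(1-\leg{\Delta}{p}p^{-k}V\right)\sh,
$$
in which the inner sum is restricted to $p\nmid d$. It commutes with $U$ and with $\TT_\ell$ for $\ell\nmid2Np$, and $\|\sh^*(f)\|\leq\|f\|$.

The following result is proved in \cite{ABS}. The series
$$
\Phi_{\Delta,\varrho}:=\Sh(M^+)
$$
is the Fourier expansion of a meromorphic modular form of weight $2k$ on $\Gamma_0(N)$ which vanishes at the cusps. More precisely, up to a non-zero algebraic factor it equals
$$
\pi^{-k}\sum_{r}\ \sum_{\varepsilon D<0}c_{M^+}(D,r)\,|D|^{k-\frac12}\sum_Q\frac{\sgn(Q)\chi_\Delta(Q)}{Q(z,1)^k}.
$$
Here $Q=[aN,b,c]$ runs through the integral binary quadratic forms of discriminant $D\Delta<0$ with $b\equiv r\varrho\pmod{2N}$, and $\chi_\Delta$ is the genus character. The poles therefore lie at CM points and have order at most $k$.

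\subsection*{Cohomology}
Let $\LL$ be the $(2k-2)$-nd symmetric power of the relative de Rham cohomology of the universal elliptic curve on $X_0(N)$. As usual, we add an auxiliary level prime to $p$ and take invariants. Let $\Hpar$ be the parabolic cohomology of $\LL$ over $\C_p$, and let $\DD_G$ be its $G$-part. Then $\Fil^k\Hpar=S_{2k}(\Gamma_0(N))$. Moreover, $\DD_G$ is the filtered $\phi$-module attached to $\rho_G$, and $\phi$ has the eigenvalues $\beta,\beta'$ on it \cite{Sc}. There is a polynomial $e_G$ in the $T_\ell$, $\ell\nmid2Np$, which acts on $\Hpar$ as the projection to $\DD_G$.

Let $\Sigma$ be a finite Frobenius-stable set of non-cuspidal ordinary points in characteristic $p$. Let $W_\Sigma$ be the ordinary locus with the residue discs of $\Sigma$ removed, and write $M^\dagger_w(\Sigma)$ for the overconvergent forms of weight $w$ on $W_\Sigma$. These have bounded $q$-expansions. The reduction of the de Rham complex by the Kodaira--Spencer isomorphism, which is local on the curve, gives as in \cite{Co}
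\begin{equation}\label{rigid}
H^1(W_\Sigma,\LL)\cong M^\dagger_{2k}(\Sigma)/\theta^{2k-1}M^\dagger_{2-2k}(\Sigma).
\end{equation}
The left side is rigid cohomology with logarithmic poles at the cusps. It is finite-dimensional, and on it $U=V^{-1}$ and $\phi=p^{2k-1}V$.

The residue sequence embeds $\Hpar$ into \eqref{rigid}. The eigenvalues of $\phi$ have complex absolute value $p^{k-1/2}$ on $\Hpar$, by Deligne's theorem. On the residues at non-cuspidal points and at cusps, they have absolute values $p^k$ and $p^{2k-1}$, respectively. Hence there is a unique $\phi$-equivariant projection $\pi$ onto $\Hpar$. It is compatible with enlarging $\Sigma$, and for fixed $\Sigma$ it is a polynomial in $U$. We put $\pi_G:=e_G\pi$. Since CM points do not reduce to cusps, $\Phi_{\Delta,\varrho}$ lies in $M^\dagger_{2k}(\Sigma)$ for some $\Sigma$, so that $\pi_G(\Phi_{\Delta,\varrho})$ is defined.

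\subsection*{Heegner cycles}
The residue of $Q(z,1)^{-k}(X-zY)^{2k-2}dz$ at the CM point of $Q$ is a non-zero multiple of $Q(X,Y)^{k-1}$. This spans the line of the CM cycle in the corresponding fibre of the Kuga--Sato variety. The residue of $\Phi_{\Delta,\varrho}$ is thus the class of a $\overline\Q$-linear combination of CM cycles. This combination is the twisted Heegner cycle $Z_{\Delta,\varrho}(M)$, and this fixes its normalization.

The $p$-adic Abel--Jacobi image of such a cycle $Z$ is computed as follows (see \cite[Section 3]{BDP} and \cite{Be,Ne}). One lifts the class of $Z$ through the residue map in two ways, once into $\Fil^k$ and once compatibly with Frobenius. The difference is well defined in $\Hpar/\Fil^k$, and pairing it with $\omega$ gives $\AJ_p(Z)(G)$. Up to a universal sign, this is the Bloch--Kato logarithm of the \'etale Abel--Jacobi class. The construction is additive, so that it may be carried out one CM point at a time.

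By Griffiths transversality, a form of weight $2k$ with poles of order at most $k$ defines a class in $\Fil^k$. The Frobenius lift lies in the kernel of $\pi$. Therefore
\begin{equation}\label{AJ}
\AJ_p\bigl(Z_{\Delta,\varrho}(M)\bigr)(G)=\bigl\langle\pi_G(\Phi_{\Delta,\varrho}),\omega\bigr\rangle .
\end{equation}

\section{The critical slope and the proof of Theorem \ref{correctthm}}\label{construct}

Since $U\chi=0$, $UV=1$, and $\gamma\gamma^*=p^{2k-1}$, we have
\begin{equation}\label{factor}
US_\gamma=U-\gamma^{-1},\qquad \TT_p-a_p=-\gamma\,(1-\gamma^*U)\,S_\gamma .
\end{equation}
Our task is thus to invert $1-\gamma^*U$. When $\gamma$ is critical, $\gamma^*$ is a unit and the geometric series need not converge. The next lemma shows that the obstruction to convergence does not involve the eigenvalues of $G$. Its proof is the familiar argument for companion forms.

\begin{lemma}\label{nocompanion}
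Suppose that $\gamma$ is critical and admissible. For every $L'\geq5$ prime to $p$, there is no non-zero $v\in e\VV(L')$ with $\TT_\ell v=a_\ell v$ for all primes $\ell\equiv1\pmod{L'}$, $\ell\nmid2Np$.
\end{lemma}

\begin{proof}
The form $G$ is ordinary at $p$, and $\rho_G$ does not split there. Hence $G$ does not have CM, and $\rho_G$ is irreducible on every open subgroup \cite{Ri}. Let $\epsilon_p$ be the cyclotomic character, and normalize $\det\rho_G=\epsilon_p^{2k-1}$.

If $v$ exists, we may take it to be an eigenform for all Hecke operators away from the level and for $U$. By Chebotarev's theorem, its Galois representation $\rho_v$ agrees with $\rho_G\otimes\epsilon_p^{1-2k}$ over $\Q(\mu_{L'})$. This field is unramified at $p$. Both $\rho_v$ and $\rho_G$ have an unramified quotient at $p$ \cite{Wi}. On inertia, $\rho_G$ therefore has the two distinct characters $1$ and $\epsilon_p^{2k-1}$ as quotients, and so it is their direct sum. The two lines are stable under the decomposition group, which contradicts admissibility.
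\end{proof}

\begin{proposition}\label{contract}
Let $\gamma$ be admissible. There is a polynomial $t$ over $\C_p$ in the operators $\TT_\ell$, with $\ell\equiv1\pmod L$ and $\ell\neq p$, such that $t$ takes the value $1$ at $\TT_\ell=a_\ell$ and
\begin{equation}\label{tozero}
\lim_{n\to\infty}\left\|(\gamma^*U)^n\,tf\right\|=0
\end{equation}
for every $p$-adic modular form $f$ of weight $3/2-k$. If $\gamma$ is not critical, one may take $t=1$.
\end{proposition}

\begin{proof}
If $\gamma$ is not critical, then $\ord_p(\gamma^*)>0$, and \eqref{tozero} holds because $f$ is bounded.

Now let $\gamma$ be critical. The space $e\VV(L)$ is finite-dimensional, and by Lemma \ref{nocompanion} the system $(a_\ell)$ does not occur in it. We may hence choose $t$ with value $1$ at this system and with $t\,e\VV(L)=0$. Then
\begin{equation}\label{integralzero}
U^ntv\to0\qquad\text{for all }v\in\VV(L).
\end{equation}
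Let $C\geq1$ bound the absolute values of the coefficients of $t$. Each $U^nt$ has operator norm at most $C$.

The operator $t$ acts on each component of \eqref{series} separately, while $U$ permutes the components and applies the scalar operator $U(p^2)$. By linearity and density, it suffices to prove \eqref{tozero} for a scalar weakly holomorphic form $f\in\mathcal W$ with $\|f\|\leq1$ and with a Nebentypus modulo $L$. We may take its level to be $Lp^s$ with $s\geq2$ even. For the rest of the proof, $U$ acts in half-integral weight as $U(p^2)$.

We first remove the poles, following Treneer \cite[Section 3]{Tr}. At a cusp $a/c$ with $p^s\mid c$, the expansion of $U^jf$ is obtained from that of $f$ at another such cusp by extracting the terms whose exponents are divisible by $p^{2j}$. For large $j$, the form $U^jf$ therefore vanishes at all of these cusps. The eta-quotient
$$
F(z):=\frac{\eta(z)^{p^s}}{\eta(p^sz)}
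$$
is a holomorphic modular form on $\Gamma_0(p^s)$ with trivial character. It is congruent to $1$ modulo $p$, and it vanishes at all the other cusps.

Fix $m\geq1$, and let $A$ be a sufficiently large multiple of $p^m$. The weight $w$ of $F^A$ is divisible by $(p-1)p^m$. The product
$$
h:=F^A\cdot U^jf
$$
is a cusp form of weight $\lambda+1/2$, where $\lambda:=1-k+w\geq2$, and $\|h-U^jf\|\leq p^{-m}$. Let $t'$ be the polynomial $t$ evaluated at $\ell^{2k-1}$ times the Hecke operators of weight $\lambda+1/2$, or of weight $2\lambda$, as appropriate. Since $\ell^w\equiv1\pmod{p^m}$, we have $\|t'-t\|\leq Cp^{-m}$ in both cases.

For squarefree $b\geq1$, let $\Sh_b$ be the classical Shimura lift \cite{Sh,Ni}. It maps $h$ into $S_{2\lambda}(\Gamma_1(L)\cap\Gamma_0(p^s))$, and it commutes with $t'$ and $U$. The coefficients of $\Sh_b(h)$ are obtained from the coefficients $c_h(bn^2)$ by an integral unitriangular transformation. Thus
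\begin{equation}\label{norms}
\|h\|=\sup_b\|\Sh_b(h)\|,
\end{equation}
and the same holds with $U^nt'h$ in place of $h$.

The series $F^{-2A}\Sh_b(h)$ lie in $\VV(L)$ and are congruent to $\Sh_b(h)$ modulo $p^m$. As $b$ varies, they form a bounded subset of a finite-dimensional space. Hence \eqref{integralzero} holds for them uniformly in $b$. For large $n$ we conclude that
$$
\|\Sh_b(U^nt'h)\|\leq Cp^{-m}\qquad\text{for all }b.
$$
By \eqref{norms}, $\|U^nt'h\|\leq Cp^{-m}$, and so $\|U^{n+j}tf\|\leq Cp^{-m}$. Since $m$ was arbitrary, \eqref{tozero} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{correctthm}]
Choose $t$ as in Proposition \ref{contract}. The operators $\TT_\ell$ with $\ell\neq p$ commute with $U$ and $S_\gamma$. Put
$$
Y_n:=(\gamma^*U)^n\,t\,S_\gamma M^+ .
$$
By \eqref{factor},
$$
Y_n-Y_{n+1}=-\gamma^{-1}(\gamma^*U)^n\,tR_p,
$$
which tends to zero uniformly by \eqref{tozero}. Therefore $Y_n$ converges coefficientwise to a series $Y$, and $\gamma^*UY=Y$. High powers of $U$ annihilate the principal part, and there are no constant terms. Hence $Y$ is supported on $\varepsilon D>0$. For $\ell\nmid2Np$, another application of \eqref{tozero} gives
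$$
(\TT_\ell-a_\ell)Y=\lim_{n\to\infty}(\gamma^*U)^n\,t\,S_\gamma R_\ell=0 .
$$

On series supported on $\varepsilon D>0$, the operator $S_\gamma$ is triangular with diagonal entries $1-\gamma^{-1}\leg{D}{p}p^{k-1}$. These are non-zero, since $\gamma$ has complex absolute value $p^{k-1/2}$. We may thus define
$$
\EE_\gamma:=S_\gamma^{-1}Y .
$$
This series is annihilated by $\TT_\ell-a_\ell$ for $\ell\nmid2Np$, and also for $\ell=p$ by \eqref{factor}. So it is an Eichler series. Summing the differences $Y_n-Y_{n+1}$, we find that
\begin{equation}\label{Hformula}
S_\gamma\left(M^+-\EE_\gamma\right)=S_\gamma(1-t)M^+-\gamma^{-1}\sum_{n\geq0}(\gamma^*U)^n\,tR_p .
\end{equation}
The element $1-t$ lies in the ideal generated by the $\TT_\ell-a_\ell$, so that $(1-t)M^+$ is weakly holomorphic without constant terms. The sum converges uniformly, and its terms have poles of bounded order at $\infty$. Hence \eqref{Hformula} is a $p$-adic modular form.

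For uniqueness, suppose that $\EE$ is an Eichler series for which $X:=S_\gamma\EE$ is a $p$-adic modular form. Then $tX=X$, and $\gamma^*UX=X$ by \eqref{factor}. Thus $X=(\gamma^*U)^ntX\to0$, and $\EE=0$.

It follows that $M_\gamma$ is characterized by three properties. Its terms with $\varepsilon D\leq0$ are those of $M^+$, it satisfies $(\TT_\ell-a_\ell)M_\gamma=R_\ell$ for all $\ell\nmid2N$, and $S_\gamma M_\gamma$ is a $p$-adic modular form. Only algebraic numbers enter these conditions, which proves the independence statement. Finally, \eqref{explicit} is obtained by taking $t=1$ in \eqref{Hformula} and comparing coefficients.
\end{proof}

\section{Heegner cycles and the proof of Theorem \ref{cyclethm}}\label{cycles}

We first translate admissibility into a statement about $\DD_G$.

\begin{lemma}\label{transverse}
If $\gamma$ is admissible, then $\phi\omega\neq\gamma\omega$. Consequently, the operator $1-\gamma^*V=1-\gamma^{-1}\phi$ has rank one on $\DD_G$, and its image is spanned by the class of
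$$
G_\gamma:=(1-\gamma^*V)G .
$$
\end{lemma}

\begin{proof}
The line spanned by $\omega$ has Hodge number $2k-1$. If $\phi\omega=\gamma\omega$, then weak admissibility of $\DD_G$ forces $\ord_p(\gamma)=2k-1$. This line and the unit root line are then complementary weakly admissible submodules. Hence $\rho_G$ splits at $p$, contrary to our assumption. The second assertion follows because $\gamma$ is an eigenvalue of $\phi$.
\end{proof}

To deal with poles in the ordinary locus, we need an extension principle.

\begin{lemma}\label{extend}
Let $E$ be a rigid analytic modular form of weight $2-2k$ on $W_\Sigma$, of tame level $\Gamma_1(L')$. If $\theta^{2k-1}E$ extends to the whole ordinary locus, then so does $E$.
\end{lemma}

\begin{proof}
At a point of $\Sigma$, a trivialization of the formal group gives a Serre--Tate coordinate $T$ and a trivialization of the Hodge bundle. A form on $W_\Sigma$ then has an expansion $\sum_{n\in\Z}b_nT^n$, with $b_n$ bounded and $b_n\to0$ as $n\to-\infty$. It extends over the residue disc exactly when $b_n=0$ for all $n<0$.

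The operator $\theta$ acts as $(1+T)\frac{d}{dT}$ \cite{Ka}. The coefficient of $T^{-n}$ in the derivative is therefore $-nb_{-n}-(n-1)b_{1-n}$. If these numbers vanish for all $n\geq1$, then induction shows that every $b_{-n}$ vanishes. We apply this $2k-1$ times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cyclethm}]
(1) Uniqueness follows from Lemma \ref{transverse}. Put
$$
\Phi_\gamma:=\Phi_{\Delta,\varrho}+\bigl(c_\gamma(\Delta,\varrho)-c_{M^+}(\Delta,\varrho)\bigr)G .
$$
By Lemma \ref{transverse}, there is a constant $b\in\C_p$ with
$$
(1-\gamma^{-1}\phi)\,\pi_G(\Phi_\gamma)=b\,[G_\gamma].
$$
We must show that $b=0$. To do so, we study
$$
\Psi:=U\,(1-\gamma^*V)\left(1-\leg{\Delta}{p}p^{k-1}V\right)\Phi_\gamma\in M^\dagger_{2k}(\Sigma)
$$
first through its $q$-expansion and then through its cohomology class.

For a series without constant term, write $\theta^{1-2k}$ for its formal Eichler integral. We have
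$$
\theta^{1-2k}U=p^{2k-1}U\theta^{1-2k},\qquad \theta^{1-2k}V=p^{1-2k}V\theta^{1-2k}.
$$
Equation \eqref{eichler} shows that $\Phi_\gamma^\flat=\Sh(M_\gamma)^\flat$. Together with the first identity in \eqref{factor}, this gives
$$
\theta^{1-2k}\Psi^\flat=p^{2k-1}(U-\gamma^{-1})\sh^*(M_\gamma)^\flat=p^{2k-1}\sh^*\left(US_\gamma M_\gamma\right)^\flat .
$$
The series $US_\gamma M_\gamma$ is a $p$-adic modular form by Theorem \ref{correctthm}. Since $\sh^*$ is bounded and commutes with $U$ and $t$, Proposition \ref{contract} yields
\begin{equation}\label{decay}
\left\|(\gamma^*U)^n\,t\,\theta^{1-2k}\Psi^\flat\right\|\to0 .
\end{equation}

We turn to the class of $\Psi$. Since $UG_\gamma=\gamma G_\gamma$, we have $\pi_G(\Psi)=b'[G_\gamma]$, where
$$
b':=\left(\gamma-\leg{\Delta}{p}p^{k-1}\right)b .
$$
The factor in front of $b$ is non-zero, so it suffices to show that $b'=0$. Choose a polynomial $P$ such that $P(U)$ acts as $\pi$ on \eqref{rigid}. After enlarging $\Sigma$ to accommodate the Hecke operators in $e_G$, we obtain
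\begin{equation}\label{exact}
e_GP(U)\Psi=b'G_\gamma+\theta^{2k-1}h\qquad\text{with }h\in M^\dagger_{2-2k}(\Sigma).
\end{equation}

Let $E:=\theta^{1-2k}G_\gamma^\flat$. This series has first coefficient $1$, and it satisfies $\gamma^*UE=E$ and $tE=E$. We apply $\flat$, then $\theta^{1-2k}$, and then $(\gamma^*U)^nt$ to \eqref{exact}. On Eichler integrals, $e_GP(U)$ becomes a bounded operator commuting with $U$ and $t$. The left side therefore tends to zero by \eqref{decay}, and we arrive at the uniform limit
\begin{equation}\label{limit}
b'E=-\lim_{n\to\infty}(\gamma^*U)^n\,t\,h^\flat .
\end{equation}

If $\gamma$ is not critical, then $\ord_p(\gamma^*)>0$. Since $h$ has a bounded $q$-expansion, the right side of \eqref{limit} vanishes, and $b'=0$.

Now let $\gamma$ be critical, and suppose that $b'\neq0$. The operations $\flat$ and $t$ are given by Hecke correspondences prime to $p$. Hence $th^\flat$ is a rigid analytic form on a domain $W_{\Sigma'}$ of some tame level $\Gamma_1(L')$. The forms on this domain are preserved by $U$. They are complete for the $q$-expansion norm, because the reduction of $W_{\Sigma'}$ is irreducible. By \eqref{limit}, $E$ is such a form.

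Its derivative $\theta^{2k-1}E=G_\gamma^\flat$ is a classical cusp form, so that $E\in\VV(L')$ by Lemma \ref{extend}. Its $U$-eigenvalue $1/\gamma^*$ is a unit, and therefore $E\in e\VV(L')$. But $\TT_\ell E=a_\ell E$ for $\ell\nmid2Np$, which contradicts Lemma \ref{nocompanion}. Thus $b'=0$ in this case as well.

(2) Decompose $\omega=\omega_\beta+\omega_{\beta'}$ into eigenvectors of $\phi$. Both are non-zero by Lemma \ref{transverse}. As the pairing is alternating and non-degenerate,
$$
\langle\omega,\phi\omega\rangle=(\beta'-\beta)\langle\omega_\beta,\omega_{\beta'}\rangle\neq0 .
$$
By part (1), $y_\gamma:=\pi_G(\Phi_\gamma)$ lies on the line of $\omega_\gamma$ for both roots $\gamma$. Abbreviating $c_\gamma:=c_\gamma(\Delta,\varrho)$, we have
$$
y_\beta-y_{\beta'}=(c_\beta-c_{\beta'})\,\omega,
$$
and hence $y_\beta=(c_\beta-c_{\beta'})\,\omega_\beta$. The classes $y_\beta$ and $\pi_G(\Phi_{\Delta,\varrho})$ differ by a multiple of $\omega$. Equation \eqref{AJ} now gives
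$$
\AJ_p\bigl(Z_{\Delta,\varrho}(M)\bigr)(G)=\langle y_\beta,\omega\rangle=(c_\beta-c_{\beta'})\langle\omega_\beta,\omega_{\beta'}\rangle,
$$
which is \eqref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{seriescor}]
The operator $\chi^2$ restricts a series to the indices prime to $p$. Since $\chi V=0$, we have
$$
\chi^2M_\gamma=\sum_{\pm}\frac{\chi^2\pm\chi}{2\left(1\mp\gamma^{-1}p^{k-1}\right)}\,S_\gamma M_\gamma .
$$
This is a $p$-adic modular form by Theorem \ref{correctthm}. Hence so is
$$
\mathcal A:=\frac{\langle\omega,\phi\omega\rangle}{\beta'-\beta}\,\chi^2\left(M_\beta-M_{\beta'}\right).
$$
It has the stated Hecke eigenvalues because $M_\beta-M_{\beta'}=\EE_{\beta'}-\EE_\beta$ is an Eichler series. Its coefficients at fundamental discriminants prime to $p$ are given by \eqref{main}.
\end{proof}

\end{document}
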